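\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathtools,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}

\title{A short proof of the convergence of geodesic random walks on Finsler manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma, Matveev and Pavlyukevich proved that geodesic random walks on a complete Finsler manifold of bounded geometry have a stochastically complete diffusion limit. We deduce their theorem, under one-sided curvature bounds, from a single inequality for the squared distance to the starting point.
\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction.}

A particle which makes many small random steps looks, on a large scale, like a diffusing one. On a Finsler manifold the natural step consists in drawing a tangent vector at random and following the geodesic it determines. Ma, Matveev and Pavlyukevich \cite[Theorem 2.1]{MMP} showed that, on a complete manifold of bounded geometry, such walks converge after rescaling to an elliptic diffusion which does not explode. The Riemannian case goes back to J\o rgensen \cite{Jorgensen}.

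The generator of the limit is found by Taylor's formula, and the difficulty is to prove tightness. In \cite{MMP}, which contains the only proof of the Finsler theorem known to us, this is done by estimating the exit times from all small balls uniformly. Since the injectivity radius may be zero, an auxiliary Finsler metric and an auxiliary walk are constructed on every tangent space. Test functions for these walks come from a bound on the conjugate radius and from Shen's Hessian comparison theorem. The exit times are then compared with those on the manifold, inserted into Aldous' criterion, and iterated to control large balls.

None of these steps is needed here. Let $o$ be the starting point, $d_a$ the Finsler distance, and $V=1+d_a(o,\cdot)^2$. We show that at every point $p$, including the points of the cut locus, there is a linear form $\ell_p$ such that
\begin{equation}\label{e:idea}
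V(\exp_p v)\le V(p)+\ell_p(v)+\mathrm{const}\cdot V(p)F^2(v),\qquad F(v)\le 1 .
\end{equation}
An upper bound for a distance only requires a competitor curve, and the second variation formula for one explicit family of curves is enough. A step of the $N$-th walk has mean $O(1/N)$ and length $O(1/\sqrt N)$, so by \eqref{e:idea} it multiplies $V$ on average by at most $1+O(1/N)$. This keeps the walk in a compact set with high probability, and there no assumption on curvature is necessary. In particular, the upper curvature bounds of \cite{MMP} can be dropped.

Let us indicate where the ingredients come from. The infinitesimal version of \eqref{e:idea} is a crude form of Ohta's concavity estimate for the squared distance \cite[Theorem 4.2]{Ohta}; we prove what we need directly. Replacing the distance by smooth upper barriers is Calabi's idea \cite{Calabi}, and excluding explosion by a Lyapunov function is Khasminskii's \cite{Khasminskii}. The closest argument for random walks is that of Kuwada \cite{Kuwada}, who treats uniformly distributed steps for time-dependent Riemannian metrics. He too first controls the exit from a large ball by a difference inequality for the distance, and then proves tightness. The expansion of the generators follows \cite{Jorgensen,MMP}. As in \cite{Kuwada,MMP}, the limit is identified by the martingale method of Stroock and Varadhan \cite{SV}; for the use of a Euclidean embedding in this context see also \cite{BNR}. Our contribution is to put Ohta's estimate into the form \eqref{e:idea}, which has no error term, and to observe that it replaces all the global analysis of \cite{MMP}.

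\section{Setting and results.}

\subsection{Finsler manifolds.}

Let $(M,F)$ be a smooth Finsler manifold of dimension $m\ge1$, not necessarily reversible. For $w\neq0$ let $g_w$ be the fundamental tensor, $g_{ij}=(\frac12F^2)_{y^iy^j}$, so that $g_w(w,w)=F^2(w)$. We put $DM=\{F\le1\}$ and $IM=\{F=1\}$, with fibres $D_pM$ and $I_pM$. The geodesic $\gamma_v$ with initial velocity $v$ solves
\begin{equation}\label{e:geo}
\ddot\gamma^k+\Gamma^k_{ij}(\gamma,\dot\gamma)\dot\gamma^i\dot\gamma^j=0,\qquad
\Gamma^k_{ij}=\tfrac12g^{ks}\big(\partial_{x^j}g_{is}+\partial_{x^i}g_{js}-\partial_{x^s}g_{ij}\big),
\end{equation}
and $\exp_pv=\gamma_v(1)$. For $s<0$, the point $\gamma_v(s)$ lies on the backward continuation of this solution. We write $d_a(p,q)$ for the infimum of the lengths of curves from $p$ to $q$, and $d(p,q)=\max\{d_a(p,q),d_a(q,p)\}$.

The flag curvature is denoted by $K$. In terms of the coefficients $\tilde\Gamma^k_{ij}$ of the Chern connection, the $T$-curvature \cite[\S10.1]{Shen} is
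\begin{equation}\label{e:T}
T_w(v)=g_w\Big(\big(\tilde\Gamma^k_{ij}(p,v)-\tilde\Gamma^k_{ij}(p,w)\big)v^iv^j\partial_{x^k},\,w\Big),\qquad v,w\in T_pM\setminus\{0\}.
\end{equation}
Our geometric hypotheses are the following.

\medskip\noindent
$\mathbf H_c$: $(M,F)$ is connected and forward complete.

\medskip\noindent
$\mathbf H_b^-$: There are $C\ge1$ and $\lambda>0$ such that, for all $p\in M$ and all non-zero $v,w\in T_pM$,
\[
g_w(v,v)\le C^2F^2(v),\qquad K\ge-\lambda,\qquad T_w(v)\ge-\lambda F(w)\,g_w(v,v).
\]

The hypothesis $\mathbf H_b$ of \emph{bounded geometry} in \cite{MMP} requires $C^{-2}F^2(v)\le g_w(v,v)\le C^2F^2(v)$, $|K|\le\lambda$, and $|T_w(v)|\le\lambda\big(g_w(v,v)-g_w(v,w)^2\big)$ for $F(w)=1$. It implies $\mathbf H_b^-$, because $T_w(v)$ is positively homogeneous of degree one in $w$.

By $\mathcal C_K^\infty$ and $\mathcal C_0$ we denote the smooth compactly supported functions on $M$ and the continuous functions vanishing at infinity. The supremum norm is $\|\cdot\|$.

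\subsection{Rescaled geodesic random walks.}

The assumption on the steps is that of \cite{MMP}.

\medskip\noindent
$\mathbf H_\nu$: The probability measures $\nu_p$, $p\in M$, are the restrictions to the fibres of a smooth $m$-form on $DM$, or of a smooth $(m-1)$-form on $IM$.

\medskip\noindent
If $m=1$, the second case is understood to give positive mass to both points of $I_pM$. This is implicit in \cite{MMP}, since a point mass has zero covariance and cannot produce an elliptic generator.

Let $\mu_p=\int Y\,\nu_p(\di Y)$. For $N\ge1$ define a Markov chain $\zeta^N$ as follows. If $\zeta^N_k=p$, draw $Y$ with conditional law $\nu_p$ given the past, and set
\[
Z^N_{k+1}=\frac{Y-\mu_p}{\sqrt N}+\frac{\mu_p}{N},\qquad \zeta^N_{k+1}=\exp_pZ^N_{k+1}.
\]
Let $P^N$ be its transition operator, $A_N=N(P^N-\mathrm{Id})$, and $\mathcal F^N_k=\sigma(Z^N_1,\dots,Z^N_k)$. The \emph{geodesic random walk} is the continuous process
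\[
\hat\xi^N_t=\gamma_{Z^N_{k+1}}(Nt-k),\qquad k\le Nt\le k+1 .
\]
We also consider the step processes $\zeta^N_{\lfloor Nt\rfloor}$ and $\xi^N_t=\zeta^N_{Q_{Nt}}$, where $Q$ is an independent Poisson process of rate one.

\subsection{The main result.}

\begin{thm}\label{t:main}
Assume $\mathbf H_c$, $\mathbf H_b^-$ and $\mathbf H_\nu$. Then
\begin{equation}\label{e:A}
Af(p)=\di f(\mu_p)+\frac12\int_{T_pM}\frac{\di^2}{\di t^2}\Big|_{t=0}f\big(\gamma_{Y-\mu_p}(t)\big)\,\nu_p(\di Y)
\end{equation}
is a non-degenerate elliptic operator with smooth coefficients. In coordinates, with $z=y-\mu_p$, $f_k=\partial_{x^k}f$ and $f_{ij}=\partial_{x^i}\partial_{x^j}f$,
\begin{equation}\label{e:Aloc}
Af(p)=f_k\Big(\mu^k_p-\frac12\int\Gamma^k_{ij}(p,z)z^iz^j\,\nu_p(\di y)\Big)+\frac12f_{ij}\int z^iz^j\,\nu_p(\di y).
\end{equation}
The diffusion $\xi$ generated by $A$ is stochastically complete. For every starting point $p_0$, the walks $\hat\xi^N$ converge weakly to $\xi$ in $C([0,\infty),M)$, and both step processes converge weakly to $\xi$ in the Skorokhod space $D([0,\infty),M)$.
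\end{thm}

The Feller property of $\xi$, a supplement to the theorem in \cite{MMP}, is recovered in Proposition~\ref{p:Feller}.

\section{Preliminaries.}

Here we collect the standard facts on which the proof rests.

\subsection{Geodesics and variations of the energy.}

The functions $\Gamma^k_{ij}(x,y)y^iy^j=\tilde\Gamma^k_{ij}(x,y)y^iy^j$ are smooth for $y\ne0$ and positively homogeneous of degree two, so they extend by zero to $C^1$ functions. Hence the geodesic flow is continuous on $TM$ and smooth off the zero section. By the Hopf--Rinow theorem \cite[Theorem 6.6.1]{BCS}, under $\mathbf H_c$ there is a minimizing geodesic from any point to any other, and the balls $\{d_a(p,\cdot)\le R\}$ are compact.

From $\mathbf H_b^-$ we get $F^2(-v)=g_{-v}(v,v)\le C^2F^2(v)$, and so $d\le Cd_a$. Since $\mu_p\in D_pM$ by convexity, for $Y\in D_pM$ and $h\in[0,1]$ the vector $Y^h:=Y-(1-h)\mu_p$ satisfies
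\begin{equation}\label{e:step}
F(Y^h)\le C+1,\qquad \int Y^h\,\nu_p(\di Y)=h\mu_p .
\end{equation}
A step of $\zeta^N$ equals $hY^h$ with $h=1/\sqrt N$. From now on $N\ge(C+1)^2$, so that all steps have length at most one.

Let $\eta\colon[0,1]\to M$ be a non-constant geodesic and $w=\dot\eta(1)$. A prime on a vector field along $\eta$ denotes the Chern covariant derivative with reference vector $\dot\eta$. If $X'=0$, then $g_{\dot\eta}(X,X)$ is constant. Consider a smooth variation $\sigma(t,s)$ with
\begin{equation}\label{e:bdry}
\sigma(t,0)=\eta(t),\qquad \sigma(0,s)=\eta(0),\qquad \sigma(1,s)=\gamma_v(s),\quad v\neq0 .
\end{equation}
Put $U=\partial_s\sigma|_{s=0}$ and $\mathcal E(s)=\int_0^1F^2(\partial_t\sigma)\,\di t$. The first and second variation formulas \cite[Propositions 3.1 and 3.2]{JS} (see also \cite[Chapter 5]{BCS}) read
\begin{align}
\tfrac12\mathcal E'(0)&=g_w(w,v),\label{e:var1}\\
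\tfrac12\mathcal E''(0)&=\int_0^1\Big[g_{\dot\eta}(U',U')-K(\dot\eta,U)\big(F^2(\dot\eta)g_{\dot\eta}(U,U)-g_{\dot\eta}(\dot\eta,U)^2\big)\Big]\di t-T_w(v).\label{e:var2}
\end{align}
The term with $K$ is zero where $U$ is proportional to $\dot\eta$. The last term is the usual boundary term $g_w\big((\ddot\gamma_v^k(0)+\tilde\Gamma^k_{ij}(\eta(1),w)v^iv^j)\partial_{x^k},w\big)$, rewritten with the help of \eqref{e:geo} and \eqref{e:T} as in \cite[\S3.1]{KOT}.

\subsection{Diffusions and tightness.}\label{s:prob}

Let $L$ be a second order elliptic operator on $M$ with smooth coefficients and $L1=0$. For every $p$ there is a continuous process $\xi$, unique in law, which starts at $p$, is defined up to its explosion time, and makes
\begin{equation}\label{e:mart}
f(\xi_t)-\int_0^tLf(\xi_r)\,\di r
\end{equation}
a local martingale up to that time for all smooth $f$. It is strong Markov; see \cite[\S1.3]{Hsu} for these facts. This is the \emph{diffusion generated by $L$}. It is \emph{stochastically complete} if the explosion time is a.s.\ infinite for every $p$. For a process with paths in $C([0,\infty),M)$ it suffices to check \eqref{e:mart} for $f\in\mathcal C^\infty_K$, as one sees by stopping at the exits from compact sets.

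We also use three textbook results \cite{Kallenberg}.
\begin{itemize}
\item The maximal inequality: a non-negative supermartingale satisfies $\mathbf P(\sup_kW_k\ge r)\le\mathbf EW_0/r$.
\item Burkholder's inequality: a martingale with increments bounded by $b$ satisfies $\mathbf E|W_l-W_k|^4\le c\,b^4(l-k)^2$, with a universal constant $c$.
\item Kolmogorov's criterion: continuous real processes $X^N$ with uniformly bounded initial values and with $\mathbf E|X^N_t-X^N_s|^4\le c|t-s|^2$ on $[0,\tau]$, where $c$ does not depend on $N$, are tight in $C([0,\tau],\mathbb R)$.
\end{itemize}

\section{Proof of the main theorem.}

The curvature bounds enter only in \S\ref{s:Lyap}.

\subsection{Convergence of the generators.}

By \eqref{e:geo}, for smooth $f$ the function
\[
q_f(v):=\frac{\di^2}{\di t^2}\Big|_{t=0}f(\gamma_v(t))=f_{ij}v^iv^j-f_k\Gamma^k_{ij}(p,v)v^iv^j,\qquad v\in T_pM,
\]
is continuous on $TM$. This formula also shows that \eqref{e:A} and \eqref{e:Aloc} agree.

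\begin{lem}\label{l:smooth}
The operator $A$ is non-degenerate elliptic and has smooth coefficients.
\end{lem}

\begin{proof}
The measure $\nu_p$ is not concentrated on an affine hyperplane. Indeed, a hyperplane meets $D_pM$, and for $m\ge2$ also the strictly convex hypersurface $I_pM$, in a null set; the remaining case is covered by our convention. Therefore the covariance of $\nu_p$ is positive definite, which is the ellipticity. Moreover $F(\mu_p)<1$, since otherwise $\nu_p$ would be concentrated on a hyperplane supporting $D_pM$ at $\mu_p$.

In a chart, let $b$ be a smooth vector field with $F(b)<1$, and let $H(p,z)$ be smooth for $z\ne0$ and positively homogeneous in $z$ of degree $n\in\{1,2\}$. We claim that $\int H(p,y-b_p)\,\nu_p(\di y)$ is smooth in $p$. The ray from $b_p$ in the direction $\theta\in\mathbb S^{m-1}$ meets $I_pM$ once, and transversally, at a point $b_p+r(p,\theta)\theta$. By the implicit function theorem $r$ is smooth. Substitute $y=b_p+t\,r(p,\theta)\theta$, with $t\in[0,1]$ for the disc and $t=1$ for the indicatrix. The domain of integration becomes compact and independent of $p$, the density of $\nu_p$ stays smooth, and the integrand becomes the smooth function $t^nr(p,\theta)^nH(p,\theta)$. This proves the claim.

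Taking $b=0$ we see that $\mu$ is smooth. Taking then $b=\mu$ we see that both integrals in \eqref{e:Aloc} are smooth.
\end{proof}

\begin{lem}\label{l:gen}
If $f\in\mathcal C^\infty_K$, then $\|A_Nf-Af\|\to0$.
\end{lem}

\begin{proof}
With $h=1/\sqrt N$, Taylor's formula for $f(\gamma_{Y^h}(h))$ and \eqref{e:step} give
\[
A_Nf(p)=\di f(\mu_p)+\int_{T_pM}\int_0^1(1-t)\,q_f\big(\dot\gamma_{Y^h}(th)\big)\,\di t\,\nu_p(\di Y).
\]
The function $(h,t,Y)\mapsto q_f(\dot\gamma_{Y^h}(th))$ is continuous on $[0,1]^2\times DM$. It has compact support, because it vanishes unless the base point of $Y$ lies within $d$-distance $C(C+1)$ of $\operatorname{supp}f$. Hence, as $h\to0$, it converges uniformly to its value $q_f(Y-\mu_p)$ at $h=0$.
\end{proof}

\subsection{The squared distance as a Lyapunov function.}\label{s:Lyap}

Fix $o\in M$ and put
\[
\rho=d_a(o,\cdot),\qquad V=1+\rho^2,\qquad a=(1+\lambda)C^2 .
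\]
For each $p\ne o$ choose a minimizing geodesic $\eta\colon[0,1]\to M$ from $o$ to $p$. Its speed is $\rho(p)$. Let $w=\dot\eta(1)$ and define the linear form $\ell_p=2g_w(w,\cdot)$ on $T_pM$. Set $\ell_o=0$. No regularity of $\ell_p$ in $p$ will be needed. By the Cauchy--Schwarz inequality for $g_w$,
\begin{equation}\label{e:ell}
|\ell_p(v)|\le2\rho(p)\,CF(v)\le CV(p)F(v).
\end{equation}

\begin{lem}\label{l:key}
For all $p\in M$ and $v\in D_pM$,
\begin{equation}\label{e:key}
V(\exp_pv)\le V(p)+\ell_p(v)+4aV(p)F^2(v).
\end{equation}
\end{lem}

\begin{proof}
We may assume $v\ne0$. First we show that for all $s$ in a neighbourhood of $0\in\mathbb R$, which may depend on $p$ and $v$,
\begin{equation}\label{e:local}
V(\gamma_v(s))\le V(p)+s\,\ell_p(v)+s^2aV(p)F^2(v).
\end{equation}
For $p=o$ this follows from $\rho(\gamma_v(s))\le C|s|F(v)$. For $p\ne o$ let $X$ be the field along $\eta$ with $X'=0$ and $X(1)=v$, and put
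\[
\sigma(t,s)=\gamma_{X(t)}(ts).
\]
As $X$ has no zeros, $\sigma$ is smooth. It satisfies \eqref{e:bdry}, and $U=tX$, $U'=X$. The curve $\sigma(\cdot,s)$ runs from $o$ to $\gamma_v(s)$, and its squared length is at most $\mathcal E(s)$. Hence $V(\gamma_v(s))\le1+\mathcal E(s)$, with equality at $s=0$. By \eqref{e:var1} we have $\mathcal E'(0)=\ell_p(v)$. By \eqref{e:var2} and $\mathbf H_b^-$,
\[
\tfrac12\mathcal E''(0)\le\Big(1+\frac\lambda3\rho^2(p)+\lambda\rho(p)\Big)g_w(v,v)<aV(p)F^2(v),
\]
where we used $\rho\le V/2$. The inequality is strict, so Taylor's formula for $\mathcal E$ yields \eqref{e:local}.

Now let $B=aV(p)F^2(v)>0$ and consider the continuous function
\[
\varphi(s)=V(\gamma_v(s))-s\,\ell_p(v)-4Bs^2,\qquad s\in[0,1].
\]
On this interval $V(\gamma_v(s))\le1+(\rho(p)+1)^2\le3V(p)$. Applying \eqref{e:local} to the vector $\dot\gamma_v(s)$ we get, for small $|\varepsilon|$,
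\[
\varphi(s+\varepsilon)\le\varphi(s)+\beta_s\varepsilon-B\varepsilon^2,\qquad
\beta_s=\ell_{\gamma_v(s)}(\dot\gamma_v(s))-\ell_p(v)-8Bs .
\]
No $s\in(0,1)$ is a minimum point of $\varphi$, because we can take $\varepsilon\ne0$ with $\beta_s\varepsilon\le0$. Neither is $s=0$, because $\beta_0=0$. So the minimum is attained at $s=1$, and $\varphi(1)\le\varphi(0)$ is \eqref{e:key}.
\end{proof}

\begin{prp}[compact containment]\label{p:cc}
Let $\kappa=C+4a(C+1)^2$. For every $o\in M$ and all $\tau,R>0$, the walk started at $o$ satisfies
\begin{equation}\label{e:cc}
\mathbf P_o\Big(\sup_{t\le\tau}d_a(o,\hat\xi^N_t)>R+1\Big)\le\frac{\ex^{\kappa\tau}}{1+R^2}.
\end{equation}
\end{prp}

\begin{proof}
Put $v=hY^h$, $h=1/\sqrt N$, in \eqref{e:key} and integrate with respect to $\nu_p$. Since $\ell_p$ is linear, \eqref{e:step} and \eqref{e:ell} give
\[
P^NV(p)\le V(p)+\frac{\ell_p(\mu_p)}N+\frac{4a(C+1)^2}NV(p)\le\ex^{\kappa/N}V(p).
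\]
Thus $\ex^{-\kappa k/N}V(\zeta^N_k)$ is a positive supermartingale with initial value $1$. Steps have length at most one, so on the event in \eqref{e:cc} we have $\rho(\zeta^N_k)>R$ for some $k\le N\tau$. The supermartingale then exceeds $\ex^{-\kappa\tau}(1+R^2)$, and the maximal inequality applies.
\end{proof}

\subsection{Tightness of the family $\{\hat\xi^N\}$.}

It costs nothing to let the $N$-th walk start at a point $p_N$, where $p_N\to p_0$, and we do so from now on. Fix $\tau>0$ and $f\in\mathcal C_K^\infty$. The letter $c$ stands for constants which may depend on $f$ and $\tau$, but not on $N$. The paths of $\hat\xi^N$ have speed at most $(C+1)\sqrt N$, and $|\di f|\le cF$. Hence
\begin{equation}\label{e:lip}
|f(\hat\xi^N_t)-f(\hat\xi^N_s)|\le c\sqrt N\,|t-s| .
\end{equation}
By the definition of $A_N$, the sequence
\begin{equation}\label{e:W}
W^N_k=f(\zeta^N_k)-\frac1N\sum_{j<k}A_Nf(\zeta^N_j)
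\end{equation}
is an $(\mathcal F^N_k)$-martingale.

\begin{prp}\label{p:tight}
The family $\{\hat\xi^N\}$ is tight in $C([0,\infty),M)$.
\end{prp}

\begin{proof}
Lemma~\ref{l:gen} gives $\|A_Nf\|\le c$, so by \eqref{e:lip} the increments of $W^N$ are bounded by $c/\sqrt N$. We deduce that
\[
\mathbf E\big|f(\hat\xi^N_t)-f(\hat\xi^N_s)\big|^4\le c|t-s|^2,\qquad s,t\in[0,\tau].
\]
Indeed, for $s,t\in\frac1N\mathbb Z$ this follows from \eqref{e:W} and Burkholder's inequality, for $|t-s|\le1/N$ from \eqref{e:lip}, and in general from these two cases by the triangle inequality in $L^4$. By Kolmogorov's criterion $\{f(\hat\xi^N)\}$ is tight in $C([0,\tau],\mathbb R)$.

By Whitney's theorem we may regard $M$ as a properly embedded submanifold of some $\mathbb R^n$. Then $C([0,\tau],M)$ is a closed subspace of $C([0,\tau],\mathbb R^n)$. Given $\varepsilon>0$, Proposition~\ref{p:cc} and the Hopf--Rinow theorem provide a compact set which, for every $N$, contains $\hat\xi^N([0,\tau])$ with probability at least $1-\varepsilon$. Choose $f^1,\dots,f^n\in\mathcal C^\infty_K$ which agree on this set with the coordinates of $\mathbb R^n$. The processes $(f^1,\dots,f^n)(\hat\xi^N)$ are tight, and each coincides with $\hat\xi^N$ on $[0,\tau]$ with probability at least $1-\varepsilon$. As $\varepsilon$ and $\tau$ are arbitrary, the claim follows.
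\end{proof}

\subsection{Convergence of the random walks.}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The assertions about $A$ were proved in Lemma~\ref{l:smooth}. By Proposition~\ref{p:tight}, every subsequence of $\{\hat\xi^N\}$ has a further subsequence which converges weakly in $C([0,\infty),M)$. Let $\xi$ be its limit; clearly $\xi_0=p_0$. For $f\in\mathcal C^\infty_K$ consider the bounded continuous functionals
\[
\Phi_t(\omega)=f(\omega_t)-\int_0^tAf(\omega_r)\,\di r,\qquad \omega\in C([0,\infty),M).
\]
Applying \eqref{e:lip} to $f$ and to $Af\in\mathcal C^\infty_K$, and then Lemma~\ref{l:gen}, we find for $t\le\tau$
\[
\big|\Phi_t(\hat\xi^N)-W^N_{\lceil Nt\rceil}\big|\le\frac c{\sqrt N}+c\,\|A_Nf-Af\|\to0 .
\]
Let $s<t\le\tau$, and let $\Psi$ be a bounded continuous function of $\omega|_{[0,s]}$. Then $\Psi(\hat\xi^N)$ is $\mathcal F^N_{\lceil Ns\rceil}$-measurable, and along the subsequence
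\[
\mathbf E\big[(\Phi_t(\xi)-\Phi_s(\xi))\Psi(\xi)\big]
=\lim\mathbf E\big[\big(W^N_{\lceil Nt\rceil}-W^N_{\lceil Ns\rceil}\big)\Psi(\hat\xi^N)\big]=0 .
\]
So $\Phi_t(\xi)$ is a martingale, and by \S\ref{s:prob} the process $\xi$ is the diffusion generated by $A$ and started at $p_0$. All limit points thus have the same law, and the whole sequence converges. The paths of $\xi$ lie in $C([0,\infty),M)$ and $p_0$ is arbitrary, so the diffusion is stochastically complete.

The two step processes have the form $\hat\xi^N_{\theta_N(t)}$, with $\theta_N(t)=\lfloor Nt\rfloor/N$ or $\theta_N(t)=Q_{Nt}/N$. In both cases $\sup_{t\le\tau}|\theta_N(t)-t|\to0$ in probability; in the second, Doob's inequality bounds the mean square of this supremum by $4\tau/N$. Tightness controls the modulus of continuity of $\hat\xi^N$ on $[0,\tau+1]$ in probability, uniformly in $N$. Hence $\sup_{t\le\tau}d(\hat\xi^N_{\theta_N(t)},\hat\xi^N_t)\to0$ in probability for every $\tau$, and both step processes converge weakly to $\xi$ in $D([0,\infty),M)$.
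\end{proof}

Finally, the same estimates show that $A$ is the generator also in the sense of semigroups.

\begin{prp}\label{p:Feller}
The operators $S_tf(p)=\mathbf E_pf(\xi_t)$ form a strongly continuous semigroup on $\mathcal C_0$, whose generator coincides with $A$ on $\mathcal C^\infty_K$.
\end{prp}

\begin{proof}
The $S_t$ form a semigroup of contractions, so by density it suffices to consider $f\in\mathcal C^\infty_K$. We have shown that $\mathbf E_{p_N}f(\hat\xi^N_t)\to S_tf(p)$ whenever $p_N\to p$, and a limit in this sense is continuous in $p$. The event in \eqref{e:cc} is open, so that bound passes to $\xi$. It gives $|S_tf(p)|\le\|f\|\ex^{\kappa t}/(1+R^2)$ outside the compact set $\{p\colon d_a(p,\operatorname{supp}f)\le R+1\}$. Hence $S_tf\in\mathcal C_0$. By the martingale property $S_tf-f=\int_0^tS_rAf\,\di r$. This yields first $\|S_tf-f\|\le t\|Af\|$, and then, since $Af\in\mathcal C_K^\infty$, the uniform convergence $(S_tf-f)/t\to Af$ as $t\to0$.
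\end{proof}

\end{document}
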